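\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb,a4wide}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ass}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\e}{\varepsilon}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\par\nopagebreak}

\title{Sharp macroscopic limit from the infinitesimal model to the Kirkpatrick-Barton model, on the torus and in unbounded environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a sexual population structured by space and by a phenotypic trait, when the reproduction rate $\gamma$ is large. Raoul proved that on a torus its size and mean trait satisfy the Kirkpatrick-Barton model up to an error $\gamma^{-\theta}$, for some $\theta\in(0,1)$. We show that the error is exactly of order $\gamma^{-1}$, and we compute its leading term: up to $O(\gamma^{-2})$ in a weighted $L^1$ norm, the trait distribution is a Gaussian with an explicit, space-dependent variance. We also derive the Kirkpatrick-Barton model on the whole space, for any Lipschitz optimal trait, in particular for linear environments of any slope. The initial population may then be discontinuous and compactly supported. In both settings the error estimates are uniform for large times.
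\end{abstract}

\section{Introduction}

Let $n(t,x,y)$ be the density of a population at time $t\geq0$, position $x\in\R^d$ and phenotypic trait $y\in\R$. We denote its size, its trait distribution and its mean trait by
\[N=\int_\R n\,dy,\qquad \tilde n=\frac nN,\qquad Z=\int_\R y\,\tilde n\,dy.\]
The \emph{Spatially structured Infinitesimal Model} of \cite{MR,Raoul} reads
\begin{equation}\tag{SIM}
\partial_tn=\Delta_xn+\Big(1+\frac A2-\frac12(y-y_{opt}(t,x))^2-N\Big)n+\gamma\big(N\,T(\tilde n)-n\big).
\end{equation}
Here $A>0$ and $\gamma>0$ are constants, and the optimal trait $y_{opt}$ is given. Reproduction is described by $T(f)=T(f,f)$, where
\[T(f,g)(y)=\iint_{\R^2}\Gamma_{A/2}\Big(y-\frac{y_*+y_*'}2\Big)f(y_*)g(y_*')\,dy_*\,dy_*',\qquad \Gamma_v(y)=\frac{e^{-y^2/(2v)}}{\sqrt{2\pi v}}.\]
For large $\gamma$ one expects $\tilde n$ to be close to $\Gamma_A(\cdot-Z)$, which is a fixed point of $T$. Define $\varphi_N$ and $\varphi_Z$ by
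\begin{equation}\label{eq:res}
\left\{\begin{aligned}
\partial_tN-\Delta_xN&=\Big[1-\frac12(Z-y_{opt})^2-N+\varphi_N\Big]N,\\
\partial_tZ-\Delta_xZ&=2\frac{\nabla_xN\cdot\nabla_xZ}N-A(Z-y_{opt})+\varphi_Z.
\end{aligned}\right.
\end{equation}
The \emph{Kirkpatrick-Barton Model} \cite{KB}, denoted by (KBM), is the system \eqref{eq:res} with $\varphi_N=\varphi_Z=0$.

The passage from (SIM) to (KBM) was carried out formally by Mirrahimi and Raoul \cite{MR}. The closest work to ours, and to our knowledge the only rigorous derivation, is due to Raoul \cite{Raoul}. It concerns the torus $\mathbb T^d$, a bounded function $y_{opt}$ and positive, regular initial data. After an initial layer of length $O(\ln\gamma/\gamma)$, it bounds $\varphi_N$, $\varphi_Z$ and the Wasserstein distance $W_2(\tilde n,\Gamma_A(\cdot-Z))$ by $C\gamma^{-\theta}$, uniformly in time. The exponent $\theta\in(0,1)$ comes from a parabolic H\"older estimate and is not explicit.

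We improve this theorem in two directions. First, we obtain the exponent $\theta=1$, prove that it is optimal for every initial datum on the torus, and identify the terms of order $\gamma^{-1}$. Second, we treat the whole space with an unbounded $y_{opt}$. This is the situation for which (KBM) was designed: the invasion fronts and limited ranges studied in \cite{KB,MR,Miller} occur for $y_{opt}=Bx$, $x\in\R$. In that situation there is no reason for $Z-y_{opt}$ to be bounded, nor for the values of $N(t,\cdot)$ to be comparable with each other, and the argument of \cite{Raoul} uses both properties.

Much more is known without the space variable. Gaussian approximations in the regime of small variance are proved in \cite{CGP,Patout,GHM}, and the long time behaviour in discrete time is studied in \cite{CLP,CPS}. Hillairet and Mirrahimi \cite{HM} use Hermite expansions to describe steady states and their stability, with an accuracy that corresponds to $\gamma^{-1}$ in our scaling. For a habitat made of two patches we refer to the partly formal analysis of \cite{Dekens}.

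Our proof borrows several ideas. The relaxation of the variance and of the third central moment appears in \cite{MR}, and central moments are the main tool of \cite{GHM}. From \cite{Raoul} we take the idea of combining a contraction property of $T$ with parabolic regularity, and the bootstrap on $\|Z\|_{L^\infty}$ used on the torus. We replace the Wasserstein contraction of Tanaka type \cite{Tanaka} by a contraction in Zolotarev's norm \cite{Zolotarev}. Our moment inequality is of Povzner type \cite{Povzner}, and the use of a corrected Maxwellian is classical in kinetic theory (see for instance \cite{Caflisch}). The whole space is handled through two further ingredients: a Lyapunov function that bounds the moments of $n$ uniformly in $t$, $x$ and $\gamma$ (Proposition~\ref{prop:tailR}), and a substitute for the Harnack inequality on time intervals of length $N(t,x)^\e$ (Lemma~\ref{lem:harnack}).

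\section{Main results and organisation of the paper}

From now on we write $m=y_{opt}$, and we assume that $m$ is globally Lipschitz continuous on $\R_+\times\R^d$. Functions on $\mathbb T^d$ are identified with periodic functions on $\R^d$. For $f=f(t,x,y)$ we set
\[\|f\|_k(t,x)=\int_\R\big(1+|y-m(t,x)|\big)^k|f(t,x,y)|\,dy,\]
which is a function of $(t,x)$. The initial population $n^0\geq0$ is a Borel function, not almost everywhere zero, with size $N^0$ and mean trait $Z^0$. We work under either of the following assumptions.

\begin{ass}[Torus]\label{assT}
The functions $m$ and $n^0$ are $\mathbb Z^d$-periodic in $x$, the functions $m$ and $\|n^0\|_6$ are bounded, $N^0>0$, and $N^0,Z^0\in C^{1,1}(\mathbb T^d)$.
\end{ass}

\begin{ass}[Whole space]\label{assR}
For every $k\geq0$, the function $\|n^0\|_k$ is bounded on $\R^d$.
\end{ass}

Assumption~\ref{assT} is weaker than the assumption of \cite{Raoul}. Assumption~\ref{assR} requires neither regularity nor positivity of $n^0$, and it allows $m(t,x)=B\cdot x-bt$ for any $B\in\R^d$ and $b\in\R$.

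\subsection{Existence and uniqueness for (SIM)}

Let $P_s$ be the heat semigroup on $\R^d$ and $H_s$ its kernel. We set
\[c_0=1+\frac A2,\qquad c=c_0-N-\frac12(y-m)^2,\qquad N_*=\max(c_0,\sup N^0),\]
and $Q(n)=N\,T(\tilde n)$, with $Q(0)=0$.

\begin{defi}\label{def:sol}
A solution of (SIM) is a Borel function $n\geq0$ such that $\|n\|_2$ is bounded on $[0,\bar t]\times\R^d$ for all $\bar t>0$, and such that for every $(t,x)$ we have, in $L^1(\R)$,
\[n(t)=P_tn^0+\int_0^tP_{t-s}\big[(c-\gamma)n+\gamma Q(n)\big](s)\,ds.\]
\end{defi}

\begin{prop}\label{prop:exist}
Let $\gamma>0$, and let $\|n^0\|_k$ be bounded for some $k\geq2$. Then (SIM) has a unique solution. It satisfies $0<N\leq N_*$ for $t>0$, and $\|n\|_k$ is bounded on $[0,\bar t]\times\R^d$ for all $\bar t>0$.
\end{prop}

By uniqueness, periodic data give periodic solutions.

\subsection{Macroscopic limits for (SIM)}

The first correction to the Gaussian approximation is a change of variance. We define
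\begin{equation}\label{def:Ag}
A_\gamma(t,x)=A+\frac2\gamma\Big(2|\nabla_xZ(t,x)|^2-A^2\Big),
\end{equation}
and note that $A_\gamma\geq A/2$ if $\gamma\geq4A$. The errors of first and second order are
\begin{align*}
\mathcal E_1&=|\varphi_N|+|\varphi_Z|+\|\tilde n-\Gamma_A(\cdot-Z)\|_4+W_2\big(\tilde n,\Gamma_A(\cdot-Z)\big),\\
\mathcal E_2&=\Big|\varphi_N-\frac{A-A_\gamma}2\Big|+\big|\varphi_Z-(A-A_\gamma)(Z-m)\big|+\|\tilde n-\Gamma_{A_\gamma}(\cdot-Z)\|_4.
\end{align*}

\begin{theo}\label{thm:main}
Let $A>0$, and let $n$ be the solution of (SIM) with initial datum $n^0$.
\begin{enumerate}
\item[(i)] Under Assumption~\ref{assT}, there exist $\bar\gamma,C>0$ such that for $\gamma\geq\bar\gamma$, $t>0$ and $x\in\mathbb T^d$,
\[\mathcal E_j(t,x)\leq\frac C{\gamma^j}+Ce^{-\gamma t/8},\qquad j=1,2.\]
\item[(ii)] Under Assumption~\ref{assT}, for $\gamma$ large enough and every $t\geq16\ln\gamma/\gamma$,
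\[\sup_x\varphi_N(t,x)\geq\frac{A^2}{2\gamma},\qquad \sup_xW_2\big(\tilde n(t,x,\cdot),\Gamma_A(\cdot-Z(t,x))\big)\geq\frac{A^{3/2}}{2\gamma}.\]
\item[(iii)] Under Assumption~\ref{assR}, for all $\e>0$ and $t_0>0$ there exists $C>0$ such that for $\gamma\geq\max(1,4A)$, $t\geq t_0$ and $x\in\R^d$,
\[\mathcal E_j(t,x)\leq\frac C{\gamma^j\,N(t,x)^\e},\qquad j=1,2.\]
\end{enumerate}
\end{theo}

\begin{rem}
The factor $N^{-\e}$ in (iii) disappears when errors are measured on $n$ rather than on $\tilde n$. Taking $\e=1$, we get on all of $[t_0,\infty)\times\R^d$
\[\|n-N\Gamma_A(\cdot-Z)\|_4\leq\frac C\gamma,\qquad\|n-N\Gamma_{A_\gamma}(\cdot-Z)\|_4\leq\frac C{\gamma^2}.\]
This holds whether the population spreads, remains confined or dies out.
\end{rem}

We turn to the convergence of $(N,Z)$. By a \emph{solution of (KBM)} we mean a pair $(\bar N,\bar Z)$ that solves (KBM) classically for $t>0$, such that $\bar N$ and $\bar N\bar Z$ satisfy their Duhamel formulas with data $N^0$ and $N^0Z^0$, and such that for all $\bar t>0$,
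\begin{equation}\label{eq:class}
0<\bar N\leq N_*,\qquad(\bar Z-m)^2\leq C_{\bar t}\,(1+|\ln\bar N|)\qquad\text{on }(0,\bar t]\times\R^d.
\end{equation}

\begin{cor}\label{cor:cv}
In each of the following cases, (KBM) has a unique solution $(\bar N,\bar Z)$.
\begin{enumerate}
\item[(i)] Under Assumption~\ref{assT}, for every $\bar t>0$ there is $C>0$ such that, for $\gamma$ large enough,
\[\frac1{C\gamma}\leq\|N-\bar N\|_{L^\infty([0,\bar t]\times\mathbb T^d)}+\|Z-\bar Z\|_{L^\infty([0,\bar t]\times\mathbb T^d)}\leq\frac C\gamma.\]
\item[(ii)] Under Assumption~\ref{assR}, if $Z^0-m(0,\cdot)$ is bounded on $\{N^0>0\}$, then $(N,Z)\to(\bar N,\bar Z)$ locally uniformly on $(0,\infty)\times\R^d$ as $\gamma\to\infty$.
\end{enumerate}
\end{cor}

We do not obtain a rate in Corollary~\ref{cor:cv}(ii), and we do not claim that the weight $N^{-\e}$ in Theorem~\ref{thm:main}(iii) is optimal.

Section~\ref{sec:exist} contains the proof of Proposition~\ref{prop:exist}. We bound the moments of $n$ in Section~\ref{sec:tails}, and two derivatives of $N$ and $Z$ in Section~\ref{sec:reg}. These bounds allow us to compare $\tilde n$ with $\Gamma_{A_\gamma}(\cdot-Z)$ in Section~\ref{sec:maxw}, and Theorem~\ref{thm:main} follows in Section~\ref{sec:end}. The Appendix contains the estimates on $T$ and on the heat equation, and the proof of Corollary~\ref{cor:cv}.

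\subsection{Biological interpretation of the corrected variance}

Both terms in \eqref{def:Ag} are familiar in quantitative genetics. The term $-2A^2/\gamma$ is the loss of variance caused by stabilising selection, known as the Bulmer effect \cite{Bulmer}. The term $4|\nabla_xZ|^2/\gamma$ is the variance created when dispersal mixes individuals along a cline (see \cite{Barton}). Theorem~\ref{thm:main} shows that there is no other effect at order $\gamma^{-1}$. In particular the skewness and the excess kurtosis are $O(\gamma^{-2})$, so that normality is a more accurate approximation than constancy of the variance.

The two effects cancel when $|\nabla_xZ|=A/\sqrt2$. This can be checked on an explicit example: if $m=B\cdot x$ with $|B|=A/\sqrt2$, then $\Gamma_A(y-B\cdot x)$ is a steady solution of (SIM) for every $\gamma$.

\subsection{Preliminary: equations satisfied by the moments}\label{sec:prelim}

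We write $\nabla=\nabla_x$ and
\[\square=\partial_t-\Delta_x,\qquad\cL=\square-2\frac{\nabla N}N\cdot\nabla,\qquad w=Z-m,\]
\[M_k=\int y^k\tilde n\,dy,\qquad\mu_k=\int(y-Z)^k\tilde n\,dy,\qquad V=\mu_2,\qquad S=\mu_3.\]
Under either assumption, the functions $NM_k$ with $k\leq3$ solve heat equations with locally bounded sources. By interior regularity \cite[Chapter VII]{Lieberman} and the positivity of $N$, the functions $N,Z,V,S$ belong to $W^{2,1}_{q,loc}((0,\infty)\times\R^d)$ for all $q<\infty$. This justifies the computations below.

Integrating (SIM) in $y$ gives
\begin{equation}\label{eq:N}
\square N=rN,\qquad r=c_0-N-\tfrac12(w^2+V),
\end{equation}
so that $\square(Nf)=N(\cL f+rf)$ for any function $f$. It follows that
\[\cL M_k=\gamma\Big(\int y^kT(\tilde n)\,dy-M_k\Big)-\frac12\int(y^k-M_k)(y-m)^2\tilde n\,dy.\]
The density $T(\tilde n)$ is the law of $\frac{Y+Y'}2+\xi$, where $Y,Y',\xi$ are independent with laws $\tilde n,\tilde n,\Gamma_{A/2}$. It has mean $Z$, variance $(V+A)/2$ and third central moment $S/4$. Using $\cL(fg)=f\cL g+g\cL f-2\nabla f\cdot\nabla g$, we obtain
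\begin{align}
\cL Z&=F:=-Vw-\tfrac12S,\label{eq:Z}\\
\cL V+\tfrac\gamma2(V-A)&=2|\nabla Z|^2-\tfrac12(\mu_4-V^2)-wS,\label{eq:V}\\
\cL S+\tfrac{3\gamma}4S&=6\nabla Z\cdot\nabla V-\tfrac12\mu_5+2VS-w(\mu_4-3V^2).\label{eq:S}
\end{align}
Since $r$ and $F$ are locally H\"older continuous, \eqref{eq:res} holds classically for $t>0$, with
\begin{equation}\label{eq:phi}
\varphi_N=\tfrac12(A-V),\qquad\varphi_Z=(A-V)w-\tfrac12S.
\end{equation}
Finally, for even $k\geq2$ the convexity of $z\mapsto z^k$ gives
\begin{equation}\label{eq:Zk}
\square(NZ^k)\leq N\big(rZ^k+kZ^{k-1}F\big).
\end{equation}
Equations and inequalities involving $\square$ will be used in the Duhamel form recalled in Section~\ref{app:lin}.

\section{Existence of solutions for (SIM)}\label{sec:exist}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
For $y\in\R$, let $U_y(t,s)$ be the propagator of $\square+\frac12(y-m)^2$. By the Feynman-Kac formula, its kernel is positive and bounded by $H_{t-s}$. With $\lambda=\gamma+N_*$, we consider the equation
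\begin{equation}\label{eq:fix}
n(t,\cdot,y)=e^{-\lambda t}U_y(t,0)n^0(\cdot,y)+\int_0^te^{-\lambda(t-s)}U_y(t,s)\mathcal K(n)(s,\cdot,y)\,ds,
\end{equation}
where $\mathcal K(n)=\big(c_0+(N_*-N)_+\big)n+\gamma Q(n)$.

\step{Step 1: Equation \eqref{eq:fix} has a unique solution}
On the cone $L^1_+(\R)$, the map $Q$ is $3$-Lipschitz and $n\mapsto(N_*-N)_+n$ is $2N_*$-Lipschitz. Hence $\mathcal K$ is a globally Lipschitz map of this cone into itself. The Picard iterates starting from $0$ therefore converge, for every $\bar t$, to the unique solution of \eqref{eq:fix} among bounded measurable maps from $[0,\bar t]\times\R^d$ to $L^1_+(\R)$. The first term of \eqref{eq:fix} shows that $N>0$ for $t>0$.

The description of $T(\tilde n)$ as the law of $\frac{Y+Y'}2+\xi$ gives $\|\mathcal K(n)\|_k\leq C_\gamma\|n\|_k$. Moreover
\begin{equation}\label{eq:weight}
1+|y-m(t,x)|\leq C\big(1+|y-m(s,z)|\big)\big(1+|t-s|+|x-z|\big).
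\end{equation}
By induction, all the iterates satisfy $\sup_x\|n\|_k(t,x)\leq Ce^{Ct}$ on $[0,\bar t]$, with $C$ depending on $\gamma$ and $\bar t$. So does their limit, by Fatou's lemma.

\step{Step 2: Equation \eqref{eq:fix} is equivalent to (SIM)}
When $\|n\|_2$ is bounded, the term $\frac12(y-m)^2n$ may be treated either as a source or as a potential. The solution of \eqref{eq:fix} thus satisfies the formula of Definition~\ref{def:sol}, with $\min(N,N_*)$ in place of $N$ in the coefficient $c$. Integrating in $y$, we get $\square N\leq N(N_*-N)_+$. The comparison principle gives $N\leq N_*$, and $n$ solves (SIM). Conversely, any solution of (SIM) satisfies the same inequality, hence $N\leq N_*$, hence \eqref{eq:fix}.
\end{proof}

\section{Macroscopic limits for (SIM)}

In this section $\gamma\geq\max(1,4A)$, and constants never depend on $\gamma$.

\subsection{Tail estimates uniform in $\gamma$}\label{sec:tails}

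Let $p\geq4$ be even, and let $Y,Y',\xi$ be as in Section~\ref{sec:prelim}. We have $(\frac{Y+Y'}2)^p+(\frac{Y-Y'}2)^p\leq\frac12(Y^p+Y'^p)$, and $\mathbb E(Y-Y')^p\geq\mu_p$ by Jensen's inequality. Since $(z+\xi)^p\leq(1+\eta)z^p+C_\eta\xi^p$ for every $\eta>0$, we obtain
\begin{equation}\label{eq:pov1}
\int y^pT(\tilde n)\,dy-M_p\leq\eta M_p-2^{-p}\mu_p+C_\eta.
\end{equation}
With $\eta=4^{-p}$ and $M_p\leq2^{p-1}(Z^p+\mu_p)$, this implies
\begin{equation}\label{eq:pov2}
\int y^pT(\tilde n)\,dy-M_p\leq-4^{-p}M_p+Z^p+C.
\end{equation}

\begin{prop}\label{prop:tailR}
Under Assumption~\ref{assR}, for each $k\geq0$ there is $C_k>0$ such that $\|n\|_k\leq C_k$ on $\R_+\times\R^d$.
\end{prop}

\begin{proof}
Fix $t_*>0$ and $x_*\in\R^d$. A translation of $y$ and $m$ by the same constant changes neither (SIM) nor Assumption~\ref{assR}, so we may assume $m(t_*,x_*)=0$. Then, for $q\geq0$ and $0\leq s\leq t_*$,
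\begin{equation}\label{eq:mq}
P_s\big[(1+|m(t_*-s,\cdot)|)^q\big](x_*)\leq C_q(1+s)^q.
\end{equation}
Let $p\geq4$ be even. The constants below do not depend on $(t_*,x_*)$. Since $(y-m)^2\geq\frac12y^2-m^2$, we have $y^pc\leq-y^p+C(1+m^{p+2})$, and therefore
\begin{equation}\label{eq:Mp}
\square(NM_p)\leq N\Big[-M_p+C(1+m^{p+2})+\gamma\Big(\int y^pT(\tilde n)\,dy-M_p\Big)\Big].
\end{equation}

\step{Step 1: Bound on $Nw^{p-2}$}
We use \eqref{eq:Zk} with $k=p-2$. We have $r\leq c_0-\frac14Z^2+\frac12m^2$ and
\[Z^{p-3}F=-VZ^{p-2}+Z^{p-3}\big(Vm-\tfrac12S\big)\leq|Z|^{p-3}\big(|m|\mu_p^{2/p}+\mu_p^{3/p}\big).\]
By Young's inequality, there is $K>0$ such that
\[\square(NZ^{p-2})\leq N\big[-\tfrac18Z^p+K(\mu_p+1+m^p)\big].\]
We absorb $K\mu_p$ by means of the dissipation in \eqref{eq:pov1}. Let
\[\Phi=N\Big(Z^{p-2}+\frac\lambda\gamma M_p\Big),\qquad\lambda=2^p(K+1),\qquad\eta=\frac{2^{-p-3}}\lambda,\]
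so that $\lambda\eta M_p\leq\frac1{16}(Z^p+\mu_p)$. From \eqref{eq:pov1}, \eqref{eq:Mp}, $\gamma\geq1$ and $N\leq N_*$ we get, for $t>0$,
\[\square\Phi\leq N\Big[-\frac{Z^p}{16}-\frac\lambda\gamma M_p+C(1+m^{p+2})\Big]\leq-\Phi+C(1+m^{p+2}).\]
We apply Duhamel's formula between $s>0$ and $t_*$, and let $s\to0$. For the initial term we use $\Phi\leq N(M_{p-2}+\lambda M_p)$, and the fact that $P_{t_*-s}[NM_j(s)](x_*)$ is continuous at $s=0$ by Definition~\ref{def:sol}. With \eqref{eq:mq}, this gives
\[\Phi(t_*,x_*)\leq Ce^{-t_*}(1+t_*)^p+C\int_0^\infty e^{-s}(1+s)^{p+2}\,ds\leq C.\]
Since $Z=w$ at $(t_*,x_*)$, and since this point and $p$ are arbitrary, $Nw^k$ is bounded on $(0,\infty)\times\R^d$ for every even $k$.

\step{Step 2: Bound on $NM_p$}
Step 1 implies $NZ^p\leq C(1+m^p)$. By \eqref{eq:pov2} and \eqref{eq:Mp},
\[\square(NM_p)+4^{-p}\gamma NM_p\leq C\gamma(1+m^{p+2}).\]
Duhamel's formula and \eqref{eq:mq} give $NM_p(t_*,x_*)\leq C$, and thus $\|n\|_p(t_*,x_*)\leq C$.
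\end{proof}

On the torus we want bounds on $\tilde n$ that persist if the population dies out. As in \cite{Raoul}, we first assume a bound on $Z$. It will be established in Section~\ref{sec:end}.

\begin{prop}\label{prop:tailT}
Under Assumption~\ref{assT}, for every $\kappa>0$ there exist $\bar\gamma_\kappa,K>0$ with the following property. If $\gamma\geq\bar\gamma_\kappa$ and $|Z|\leq\kappa$ on $[0,\tau)\times\mathbb T^d$, where $\tau\in(0,\infty]$, then $M_6\leq K$ on $[0,\tau)\times\mathbb T^d$.
\end{prop}

\begin{proof}
Let $\beta=4^{-6}$. By \eqref{eq:kato} below and \eqref{eq:pov2},
\[\square(NM_6)\leq c_0NM_6+\gamma N(C_\kappa-\beta M_6).\]
Set $K=\max(4C_\kappa/\beta,\sup M_6(0,\cdot))$ and $f=N(M_6-K)$. Since $-r\leq C(1+M_6)$, we have for $\gamma$ large enough
\[\square f\leq N\big[C_K(1+M_6)+\gamma(C_\kappa-\beta M_6)\big]\leq\gamma N\Big(2C_\kappa-\frac\beta2M_6\Big)\leq-\frac{\beta\gamma}2f.\]
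As $f(0,\cdot)\leq0$, we conclude that $f\leq0$.
\end{proof}

\subsection{Regularity estimates uniform in $\gamma$}\label{sec:reg}

The following notation lets us treat both assumptions at once.
\begin{itemize}
\item Under Assumption~\ref{assT}, we place ourselves in the situation of Proposition~\ref{prop:tailT}. We write $f\prec g$ if $|f|\leq Cg$ on $(0,\tau)\times\R^d$, where $C$ may depend on $\kappa$ but not on $\tau$.
\item Under Assumption~\ref{assR}, we write $f\prec g$ if for all $\e,t_0\in(0,1)$ there is $C$ such that $|f|\leq CN^{-\e}g$ on $[t_0,\infty)\times\R^d$.
\end{itemize}
This relation is transitive, and is compatible with sums and products. In both cases $\|n\|_6\prec N$. Under Assumption~\ref{assR} this follows from Proposition~\ref{prop:tailR} and H\"older's inequality $\|n\|_6\leq N^{1-\e}\|n\|_{6/\e}^\e$. Consequently,
\begin{equation}\label{eq:basic}
\|\tilde n\|_6,\ w,\ V,\ S,\ \mu_4,\ \mu_5,\ r,\ F\prec1.
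\end{equation}

\begin{lem}\label{lem:harnack}
Under Assumption~\ref{assT}, let $\e=0$, $t\in(0,\tau)$ and $\delta=\min(t,1)$. Under Assumption~\ref{assR}, let $\e,t_0\in(0,1)$, $t\geq t_0$ and $\delta=\min(t_0/2,N(t,x)^\e)$. Then for $0<s\leq\delta$,
\[\int_{\R^d}H_s(x-z)\Big(1+\frac{|x-z|}{\sqrt s}\Big)^5N(t-s,z)^{1-\e}\,dz\leq CN(t,x)^{1-\e},\]
where $C$ does not depend on $s$, $t$, $x$ or $\tau$.
\end{lem}

\begin{proof}
Under Assumption~\ref{assT}, $r$ is bounded, so that $e^{-Cs}P_sN(t-s)\leq N(t)\leq e^{Cs}P_sN(t-s)$. Both $N^0$ and the periodic heat kernel at time $1$ are bounded above and below by positive constants. Taking $s=\min(t,1)$, we get $\max N(t,\cdot)\leq C\min N(t,\cdot)$ for all $t\in[0,\tau)$. Hence $N(t-s,z)\leq C\min N(t-s,\cdot)\leq CN(t,x)$ for $s\leq\delta$, which proves the claim.

Under Assumption~\ref{assR}, we have $-rN\leq N^2+\|n\|_2\leq CN^{1-\e}$. By Jensen's inequality, the function $\psi(s)=P_s[N(t-s)](x)$ satisfies
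\[\psi'(s)=-P_s[rN(t-s)](x)\leq C\psi(s)^{1-\e}.\]
Thus $\psi(s)^\e\leq N(t,x)^\e+Cs$, and $\psi(s)\leq CN(t,x)$ for $s\leq\delta$. By H\"older's inequality, the integral in the statement is at most $C\psi(s)^{1-\e}$.
\end{proof}

Lemma~\ref{lem:harnack} implies that the usual estimates for the heat equation hold for the relation $\prec$. They are stated in Lemma~\ref{lem:lin}, in terms of the functions
\[E=e^{-\gamma t/4},\qquad\ell=1+t^{-1/2}E,\qquad\chi_a=(1+|m-a|)^4.\]
Here $a\in\R$ is a parameter, and all estimates are uniform in $a$. At a given point $(t,x)$ we may then choose $a=m(t,x)$, for which $\chi_a(t,x)=1$.

\begin{prop}\label{prop:reg}
We have $\nabla Z\prec1$, $\nabla^2Z\prec1$ and $\cL|\nabla Z|^2\prec\ell$.
\end{prop}

\begin{proof}
Let $Y_a=N(Z-a)$. By \eqref{eq:N} and \eqref{eq:Z},
\begin{equation}\label{eq:NY}
\square N=rN,\qquad\square Y_a=N\big(F+r(Z-a)\big).
\end{equation}

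\step{Step 1: First derivatives of $N$ and $Z$}
By \eqref{eq:basic}, $\square N\prec N$ and $Y_a,\square Y_a\prec\chi_aN$. Lemma~\ref{lem:lin}(i) gives $\nabla N\prec N$ and $\nabla Y_a\prec\chi_aN$. We write $N\nabla Z=\nabla Y_a-(Z-a)\nabla N$ and choose $a=m(t,x)$, to get $\nabla Z\prec1$.

\step{Step 2: First derivatives of $V$ and $S$}
By \eqref{eq:V} and Step 1, the function $f=N(V-A)$ satisfies $f\prec N$ and $\square f+\frac\gamma2f\prec N$. Lemma~\ref{lem:lin}(ii) gives $\nabla f\prec N\ell$, and hence $\nabla V\prec\ell$. By \eqref{eq:S}, the function $f=NS$ then satisfies $f\prec N$ and $\square f+\frac{3\gamma}4f\prec N\ell$. The same lemma gives $\nabla S\prec\ell$.

\step{Step 3: Second derivatives of $N$ and $Z$}
Since $m$ is Lipschitz continuous, Steps 1 and 2 imply $\nabla r,\nabla F\prec\ell$. Differentiating \eqref{eq:NY}, we obtain $\square\partial_iN\prec N\ell$ and $\square\partial_iY_a\prec\chi_aN\ell$. In particular $\nabla N$ and $\nabla Z$ belong to $W^{2,1}_{q,loc}$ for all $q<\infty$. Under Assumption~\ref{assT}, the Duhamel formulas for $\partial_iN$ and $\partial_iY_a$ hold from $t=0$, because $\ell$ is integrable near $0$, and their initial data are Lipschitz continuous. Lemma~\ref{lem:lin}(i) gives $\nabla^2N\prec N$ and $\nabla^2Y_a\prec\chi_aN$. Therefore $\nabla^2\ln N\prec1$ and $\nabla^2Z\prec1$. Finally, differentiating \eqref{eq:Z}, we find
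\[\cL|\nabla Z|^2=2\nabla Z\cdot\nabla F+4\nabla Z\cdot(\nabla^2\ln N)\nabla Z-2|\nabla^2Z|^2\prec\ell.\qedhere\]
\end{proof}

\subsection{Distance of solutions of (SIM) to corrected Maxwellians}\label{sec:maxw}

We write $v=A_\gamma$, $G=\Gamma_v(y-Z)$ and $h=n-NG$. Primes denote derivatives in $y$. By construction,
\begin{equation}\label{eq:hmom}
\int h\,dy=\int yh\,dy=0,\qquad\int(y-Z)^2h\,dy=N(V-v),\qquad\int(y-Z)^3h\,dy=NS.
\end{equation}
By Proposition~\ref{prop:reg},
\begin{equation}\label{eq:v}
v\geq A/2,\qquad v-A\prec\gamma^{-1},\qquad\nabla v\prec\gamma^{-1},\qquad\cL v\prec\gamma^{-1}\ell.
\end{equation}
In particular $\|\partial_y^i\Gamma_u(\cdot-Z)\|_4\prec1$ for $0\leq i\leq4$, uniformly for $u$ between $v$ and $A$.

\begin{prop}\label{prop:h}
We have $\|h\|_4\prec N(\gamma^{-2}+E)$.
\end{prop}

\begin{proof}
Let $D=N(T(\tilde n)-T(G))=T(\tilde n,h)+T(G,h)$. Subtracting $\square(NG)=N(\cL G+rG)$ from (SIM), we get
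\begin{equation}\label{eq:h}
\square h+\gamma h=\gamma D+ch+N\mathcal R,\qquad\mathcal R=(c-r)G+\gamma(T(G)-G)-\cL G.
\end{equation}

\step{Step 1: Computation of $\mathcal R$}
We have $c-r=\frac12(V-(y-Z)^2)-w(y-Z)$. The identities $(y-Z)G=-vG'$ and $((y-Z)^2-v)G=v^2G''$ then give
\[(c-r)G=\tfrac12(V-v)G+vwG'-\tfrac12v^2G''.\]
Next, $T(G)=\Gamma_{(v+A)/2}(\cdot-Z)$ and $\partial_u\Gamma_u=\frac12\Gamma_u''$. By Taylor's formula,
\[\gamma(T(G)-G)=\frac\gamma4(A-v)G''+\mathcal R_0,\qquad\mathcal R_0=\frac{\gamma(v-A)^2}{16}\int_0^1(1-s)\,\Gamma''''_{v+s(A-v)/2}(\cdot-Z)\,ds.\]
Finally, the chain rule and \eqref{eq:Z} give
\[\cL G=\big(Vw+\tfrac12S\big)G'+\big(\tfrac12\cL v-|\nabla Z|^2\big)G''+(\nabla Z\cdot\nabla v)\,G'''-\tfrac14|\nabla v|^2G''''.\]
Definition \eqref{def:Ag} says that $\frac\gamma4(A-v)=\frac12A^2-|\nabla Z|^2$, so the terms of order one in front of $G''$ cancel. What remains is
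\begin{align}
\mathcal R&=\tfrac12(V-v)G-\big((V-v)w+\tfrac12S\big)G'+\mathcal R_1,\label{eq:R}\\
\mathcal R_1&=\tfrac12(A^2-v^2-\cL v)G''-(\nabla Z\cdot\nabla v)\,G'''+\tfrac14|\nabla v|^2G''''+\mathcal R_0.\nonumber
\end{align}
By \eqref{eq:v}, $\|\mathcal R_1\|_4\prec\ell/\gamma$. With \eqref{eq:hmom}, this yields
\begin{equation}\label{eq:Sigma}
\Sigma:=\|h\|_4+N\|\mathcal R\|_4\prec\|h\|_4+N\ell/\gamma.
\end{equation}

\step{Step 2: A triangular system of inequalities}
By \eqref{eq:hmom}, $\int ch\,dy=-\frac12N(V-v)$ and $\int(y-Z)ch\,dy=-N\big((V-v)w+\frac12S\big)$. In view of \eqref{eq:R}, the function $ch+N\mathcal R$ has zero integral and zero first moment, as do $h$ and $D$. We can thus use the norm $\zeta$ of Section~\ref{app:dist}. By \eqref{eq:zeta}, $\zeta(ch+N\mathcal R)\leq C\Sigma$, and Lemma~\ref{lem:T} gives $\zeta(D)\leq\frac12\zeta(h)$. We integrate the Duhamel formula for \eqref{eq:h} against a function $\phi(y)$ with $|\phi''|\leq1$, and take the supremum over $\phi$. This gives $\square\zeta(h)+\gamma\zeta(h)\leq\frac\gamma2\zeta(h)+C\Sigma$, that is
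\begin{equation}\label{eq:a}
\square\zeta(h)+\tfrac\gamma2\zeta(h)\leq C\Sigma.
\end{equation}
Let $q_a=\int(y-a)^4|h|\,dy$. We apply \eqref{eq:kato} to \eqref{eq:h} with the weights $1$ and $(y-a)^4$, and we estimate $D$ with the last two inequalities of Lemma~\ref{lem:T}. Since $\int(y-a)^4|f|\,dy\leq\chi_a\|f\|_4$ for any $f$, we obtain
\begin{align}
\square\|h\|_0+\tfrac\gamma2\|h\|_0&\leq C\gamma\zeta(h)+C\Sigma,\label{eq:b}\\
\square q_a+\tfrac\gamma2q_a&\leq C\chi_a\big(\gamma\|\tilde n+G\|_4\|h\|_0+\Sigma\big).\label{eq:c}
\end{align}

\step{Step 3: Iteration}
We prove that $\|h\|_4\prec N(\gamma^{-j}+E)$ for $j=0,1,2$. By \eqref{eq:basic} we have $\|h\|_4\prec N$, which is the case $j=0$. It also gives $\zeta(h),\|h\|_0\prec N$ and $q_a\prec\chi_aN$.

Let $j\in\{1,2\}$, and assume the estimate for $j-1$. By \eqref{eq:Sigma},
\[\Sigma\prec N\big(\gamma^{1-j}+(1+t^{-1/2})E\big).\]
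We apply Lemma~\ref{lem:lin}(iii) to \eqref{eq:a}, then to \eqref{eq:b}, then to \eqref{eq:c}, and obtain successively
\[\zeta(h)\prec N(\gamma^{-j}+E),\qquad\|h\|_0\prec N(\gamma^{-j}+E),\qquad q_a\prec\chi_aN(\gamma^{-j}+E).\]
For $a=m(t,x)$ we have $\|h\|_4\leq8(\|h\|_0+q_a)$ at $(t,x)$. This proves the estimate for $j$.
\end{proof}

\subsection{Macroscopic limit from (SIM) to (KBM)}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:h} and \eqref{eq:hmom} give $V-v\prec\gamma^{-2}+E$ and $S\prec\gamma^{-2}+E$. With \eqref{eq:phi}, it follows that $\mathcal E_2\prec\gamma^{-2}+E$. By \eqref{eq:v} we have $\|G-\Gamma_A(\cdot-Z)\|_4\prec\gamma^{-1}$, and by \eqref{eq:W2},
\[W_2\big(\tilde n,\Gamma_A(\cdot-Z)\big)\leq\big(2\|\tilde n-G\|_2\big)^{1/2}+|\sqrt v-\sqrt A|\prec\gamma^{-1}+E^{1/2}.\]
Therefore
\begin{equation}\label{eq:final}
\mathcal E_j\prec\gamma^{-j}+e^{-\gamma t/8},\qquad j=1,2.
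\end{equation}

\step{Step 1: Proof of (iii)}
For $t\geq t_0$ we have $e^{-\gamma t/8}\leq C\gamma^{-2}$. Statement (iii) thus follows from \eqref{eq:final} and $N\leq N_*$.

\step{Step 2: Proof of (i)}
Let $\kappa=1+\max(\sup|Z^0|,\sup|m|)$, and let $\tau$ be the supremum of the times $t$ such that $|Z|\leq\kappa$ on $[0,t]\times\mathbb T^d$. The Duhamel formulas for $N$ and $NZ$ show that $Z$ is continuous on $\R_+\times\mathbb T^d$, so $\tau>0$. By \eqref{eq:final}, it suffices to prove that $\tau=\infty$ for $\gamma$ large.

For $\gamma\geq\bar\gamma_\kappa$ and $t<\tau$, \eqref{eq:final} gives $|\varphi_Z|\leq b(t):=C_\kappa(\gamma^{-1}+e^{-\gamma t/8})$. Let
\[z(t)=\kappa-1+\int_0^te^{-A(t-s)}b(s)\,ds.\]
Since $\cL Z=-A(Z-m)+\varphi_Z$, the functions $f=N(\pm Z-z)$ satisfy $\square f\leq(r-A)f$ and $f(0,\cdot)\leq0$. By the comparison principle,
\[|Z|\leq z\leq\kappa-1+\frac{C_\kappa}\gamma\Big(\frac1A+8\Big)\qquad\text{on }[0,\tau)\times\mathbb T^d.\]
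The constant $C_\kappa$ does not depend on $\tau$, so the right-hand side is at most $\kappa-\frac12$ for $\gamma$ large. The continuity of $Z$ then forces $\tau=\infty$.

\step{Step 3: Proof of (ii)}
Let $t\geq16\ln\gamma/\gamma$, so that $\mathcal E_2(t,\cdot)\leq C\gamma^{-2}$. At a maximum point of $Z(t,\cdot)$ we have $\nabla Z=0$, and thus $\varphi_N\geq A^2/\gamma-C\gamma^{-2}\geq A^2/(2\gamma)$ for $\gamma$ large. By \eqref{eq:phi}, $A-V\geq A^2/\gamma$ at this point. The triangle inequality with the Dirac mass at $Z$ gives
\[W_2\big(\tilde n,\Gamma_A(\cdot-Z)\big)\geq\sqrt A-\sqrt V\geq\frac{A-V}{2\sqrt A}\geq\frac{A^{3/2}}{2\gamma}.\qedhere\]
\end{proof}

\section{Appendix}

\subsection{Wasserstein distance and Zolotarev norm}\label{app:dist}

For probability densities $f,g$ with finite second moments, $W_2(f,g)^2$ is the infimum of $\mathbb E(Y-Y')^2$ over all pairs $(Y,Y')$ with marginals $f$ and $g$. For every $a\in\R$,
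\begin{equation}\label{eq:W2}
W_2(f,g)^2\leq2\int(y-a)^2|f-g|\,dy,\qquad W_2(\Gamma_u,\Gamma_v)\leq|\sqrt u-\sqrt v|.
\end{equation}
The first inequality is \cite[Theorem 6.15]{Villani}, and the second is obtained by a dilation.

For $h\in L^1((1+y^2)\,dy)$ with $\int h=\int yh=0$, Zolotarev's norm \cite{Zolotarev} is
\[\zeta(h)=\sup\Big\{\int\phi h\,dy\,;\ \phi\in C^2(\R),\ |\phi''|\leq1\Big\}.\]
A Taylor expansion of $\phi$ at any point $a$ shows that
\begin{equation}\label{eq:zeta}
\zeta(h)\leq\frac12\int(y-a)^2|h|\,dy.
\end{equation}

\subsection{Properties of the infinitesimal operator}

\begin{lem}\label{lem:T}
Let $f,h\in L^1((1+y^4)\,dy)$, where $f$ is a probability density and $\int h=\int yh=0$. Then $T(f,h)$ has zero integral and zero first moment. Moreover, with $C$ depending only on $A$, and for all $a\in\R$,
\begin{gather*}
\zeta(T(f,h))\leq\frac14\zeta(h),\qquad\int|T(f,h)|\leq C\zeta(h),\\
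\int(y-a)^4|T(f,h)|\leq\frac14\int(y-a)^4|h|+C\Big(1+\int(y-a)^4f\Big)\int|h|.
\end{gather*}
\end{lem}

\begin{proof}
We have $\int\phi\,T(f,h)=\int\psi h$, where $\psi(y)=\int(\phi*\Gamma_{A/2})\big(\frac{y+y_*}2\big)f(y_*)\,dy_*$. If $\phi$ is affine, so is $\psi$, which proves the first statement. The first two inequalities follow from
\[\|\psi''\|_{L^\infty}\leq\frac14\min\Big(\|\phi''\|_{L^\infty},\ \|\Gamma_{A/2}''\|_{L^1}\|\phi\|_{L^\infty}\Big).\]
For the third one, we integrate the inequality
\[\Big(\frac{y-a}2+\frac{y_*-a}2+\xi\Big)^4\leq\frac14(y-a)^4+C\big((y_*-a)^4+\xi^4\big)\]
against $|h(y)|f(y_*)\Gamma_{A/2}(\xi)$.
\end{proof}

\subsection{Technical estimates for the heat equation}\label{app:lin}

All functions considered here grow at most polynomially in $x$, locally uniformly in $t$. For $\lambda\in\R$, the inequality $\square f+\lambda f\leq g$ on a time interval means that
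\begin{equation}\label{eq:duh}
f(t)\leq e^{-\lambda\delta}P_\delta f(t-\delta)+\int_0^\delta e^{-\lambda s}P_sg(t-s)\,ds
\end{equation}
whenever $t-\delta<t$ lie in that interval. Equalities are understood in the same way. Inequality \eqref{eq:duh} holds if $f\in W^{2,1}_{q,loc}$ is continuous and satisfies the differential inequality almost everywhere. In general it amounts to an ordinary differential inequality, in the sense of measures, for each function $s\mapsto P_{t-s}f(s)(x)$. Such inequalities can therefore be added, and constant multiples of $f$ can be moved from one side to the other.

We use two standard facts. The first is the comparison principle: if $f$ and $b$ are bounded, $\square f\leq bf$ and $f(0,\cdot)\leq0$, then $f\leq0$. It follows from \eqref{eq:duh} with $\lambda=\sup|b|$ and Gronwall's lemma. The second concerns a solution $u(t,x,y)$ of $\square u=(c-\gamma)u+g$. Since $c\leq c_0$, the Feynman-Kac formula bounds the propagator of $\square-c$ by $e^{c_0s}P_s$ for each $y$. Hence, for any weight $\rho(y)\geq0$,
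\begin{equation}\label{eq:kato}
\square\int\rho|u|\,dy+(\gamma-c_0)\int\rho|u|\,dy\leq\int\rho|g|\,dy.
\end{equation}

In the next lemma we use the notation of Section~\ref{sec:reg}, and $\chi$ stands for $1$ or for $\chi_a$.

\begin{lem}\label{lem:lin}
Let $f\prec\chi N$.
\begin{enumerate}
\item[(i)] Suppose that $\square f=g$ with $g\prec\chi N\ell$. Under Assumption~\ref{assT}, suppose also that this equation holds from $t=0$ and that $|\nabla f(0,\cdot)|\leq C\chi(0,\cdot)$. Then $\nabla f\prec\chi N$.
\item[(ii)] If $\square f+\lambda f=g$ with $\lambda\geq\gamma/4$ and $g\prec\chi N\ell$, then $\nabla f\prec\chi N\ell$.
\item[(iii)] Let $j\in\{1,2\}$. If $f\geq0$ and $\square f+\frac\gamma2f\leq g$ with $g\prec\chi N\big(\gamma^{1-j}+(\gamma+t^{-1/2})E\big)$, then $f\prec\chi N(\gamma^{-j}+E)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\e$, $(t,x)$ and $\delta\leq1$ be as in Lemma~\ref{lem:harnack}, and set $\Lambda=\chi(t,x)N(t,x)^{1-\e}$. Under Assumption~\ref{assR} we use the hypotheses on $[t_0/2,\infty)$. Since $\e$ is then arbitrary, additional factors $N(t,x)^{-2\e}$ are harmless. We are in one of two cases:
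\begin{itemize}
\item[(a)] $\delta^{-1}\leq CN(t,x)^{-\e}$;
\item[(b)] Assumption~\ref{assT} holds and $\delta=t<1$.
\end{itemize}
In case (b), if the equation is only known for positive times, we use \eqref{eq:duh} with $\delta'<t$ and let $\delta'\to t$.

For $s\leq\delta$, \eqref{eq:weight} gives $\chi(t-s,z)\leq C\chi(t,x)(1+|x-z|/\sqrt s)^4$. Moreover $\sqrt s\,|\nabla H_s(z)|\leq(|z|/\sqrt s)H_s(z)$. Lemma~\ref{lem:harnack} thus shows that
\begin{equation}\label{eq:transfer}
|u|\leq(\chi N^{1-\e})(t-s,\cdot)\quad\Longrightarrow\quad|P_su(x)|+\sqrt s\,|\nabla P_su(x)|\leq C\Lambda.
\end{equation}

For (i) and (ii), we differentiate Duhamel's formula, with $\lambda=0$ in (i). By \eqref{eq:transfer}, the source contributes at most
\[C\Lambda\int_0^\delta s^{-1/2}\big(1+(t-s)^{-1/2}\big)\,ds\leq C\Lambda,\]
and the term at time $t-\delta$ at most $C\Lambda e^{-\lambda\delta}\delta^{-1/2}$. This is sufficient in case (a). In case (b), we have $e^{-\lambda t}t^{-1/2}\leq\ell$ for (ii). For (i) we write instead $\nabla P_tf(0)=P_t\nabla f(0)$, which is bounded by $C\Lambda$ thanks to \eqref{eq:transfer} and $\min N^0>0$.

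For (iii), \eqref{eq:duh} and \eqref{eq:transfer} give
\begin{align*}
f(t,x)&\leq C\Lambda\Big(e^{-\gamma\delta/2}+\int_0^\delta e^{-\gamma s/2}\Big[\gamma^{1-j}+\big(\gamma+(t-s)^{-1/2}\big)e^{-\gamma(t-s)/4}\Big]ds\Big)\\
&\leq C\Lambda\big(e^{-\gamma\delta/2}+\gamma^{-j}+E\big).
\end{align*}
In case (a), $e^{-\gamma\delta/2}\leq C(\gamma\delta)^{-2}\leq C\gamma^{-2}N(t,x)^{-2\e}$. In case (b), $e^{-\gamma\delta/2}\leq E$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:cv}: uniqueness for (KBM) and convergence}

We work on $[0,\bar t]$, and constants may depend on $\bar t$. Let $X=Nw$ and
\[\Psi_1(N,X)=N-N^2-\frac{X^2}{2N},\qquad\Psi_2(N,X)=(1-A-N)X-\frac{X^3}{2N^2}.\]
For any $a\in\R$, system \eqref{eq:res} is equivalent to
\begin{equation}\label{eq:semi}
\square N=\Psi_1+N\varphi_N,\qquad\square\big(N(Z-a)\big)=\Psi_2+(m-a)\Psi_1+N\big(\varphi_Z+(Z-a)\varphi_N\big).
\end{equation}
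To estimate $X(t,x)$ we use Duhamel's formula with $a=m(t,x)$, for which $P_s|m(t-s,\cdot)-a|(x)\leq C$. For $R\geq1$, on the convex set $\{0<N\leq N_*,\ |X|\leq RN\}$, the pair $(\Psi_1,\Psi_2/R)$ is a $CR^2$-Lipschitz function of $(N,X/R)$. Given two pairs $(N_i,X_i)$, we set
\[\Theta_R(t)=\sup_x\Big(|N_1-N_2|+\frac{|X_1-X_2|}R\Big)(t,x).\]

\step{Step 1: Uniqueness}
Consider two solutions of (KBM). By \eqref{eq:class}, $N_i\leq Ce^{-w_i^2/C}$. Hence $N_i(1+|w_i|)^3\leq Ce^{-R^2/C}$ wherever $|w_i|>R$. Replacing $X_i$ by $0$ at such points changes $X_i$, $\Psi_1$ and $\Psi_2$ by at most $Ce^{-R^2/C}$, and brings $(N_i,X_i)$ into the convex set above. It follows that
\[\Theta_R(t)\leq CR^2\int_0^t\big(\Theta_R(s)+e^{-R^2/C}\big)\,ds,\]
and Gronwall's lemma gives $\Theta_1(t)\leq R\,\Theta_R(t)\leq R\,e^{CR^2t-R^2/C}$. Letting $R\to\infty$, we find that the solutions coincide for $t<C^{-2}$. Finitely many repetitions of this argument cover $[0,\bar t]$.

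\step{Step 2: Convergence on the torus}
By Section~\ref{sec:end}, for $\gamma\geq\bar\gamma$ we have $|w|\leq2\kappa$ and $|r|\leq C$, and so $N\geq1/C$ on $[0,\bar t]$. Moreover $\int_0^{\bar t}\sup_x(|\varphi_N|+|\varphi_Z|)\,dt\leq C/\gamma$. We compare the solutions associated with two rates $\gamma,\gamma'\geq\bar\gamma$. By \eqref{eq:semi} and Gronwall's lemma, $\Theta_{2\kappa}\leq C(1/\gamma+1/\gamma')$. Thus $(N,Z)$ converges uniformly, at rate $C/\gamma$, to a pair $(\bar N,\bar Z)$ that satisfies \eqref{eq:class}, and \eqref{eq:semi} with $\varphi_N=\varphi_Z=0$. By parabolic regularity, this pair is a solution of (KBM).

Suppose that the lower bound in (i) fails. Then $\gamma(N-\bar N)$ and $\gamma(Z-\bar Z)$ tend to $0$ uniformly along a sequence $\gamma\to\infty$. By the first equation of \eqref{eq:semi}, $\gamma N\varphi_N\to0$ in the sense of distributions on $(0,\bar t)\times\mathbb T^d$. On the other hand, the bound on $\nabla^2Z$ in Proposition~\ref{prop:reg} implies that $\nabla Z\to\nabla\bar Z$ uniformly. Theorem~\ref{thm:main}(i) then gives $\gamma\varphi_N\to A^2-2|\nabla\bar Z|^2$ locally uniformly for $t>0$. Hence $2|\nabla\bar Z|^2\equiv A^2$, which is false at a maximum point of $\bar Z(t,\cdot)$.

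\step{Step 3: Compactness on the whole space}
By Proposition~\ref{prop:tailR} and \eqref{eq:phi}, all terms on the right-hand sides of \eqref{eq:semi} with $a=0$ are bounded by $C(1+|m|)$. The functions $N$ and $X$ are therefore locally equicontinuous for $t>0$. Along a subsequence, they converge locally uniformly to some $\bar N$ and $\bar X$.

The terms containing $\varphi_N$ or $\varphi_Z$ tend to $0$ pointwise by Theorem~\ref{thm:main}(iii). Since $N|w|^k\leq C_k\sqrt N$, the terms $\Psi_i(N,X)$ converge pointwise to $\Psi_i(\bar N,\bar X)$, with the convention $\Psi_i(0,0)=0$. By dominated convergence, the limit satisfies \eqref{eq:semi} in Duhamel form from $t=0$, with $\varphi_N=\varphi_Z=0$. It remains to prove \eqref{eq:class}. Indeed, the limit is then a solution of (KBM) by parabolic regularity, and Step 1 shows that the whole family converges.

\step{Step 4: Proof of \eqref{eq:class} on the whole space}
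Fix $(t_*,x_*)$ with $0<t_*\leq\bar t$, and translate traits so that $m(t_*,x_*)=0$. Let $k\geq2$ be even. In \eqref{eq:Zk} we insert $r\leq c_0-\frac12w^2$ and $F=-Aw+\varphi_Z$. Since $-\frac12w^2Z^2-kAwZ\leq\frac12k^2A^2$ and $kZ^{k-2}\leq Z^k+k^{k/2}$, we get
\[\square(NZ^k)\leq Ck\big(NZ^k+k^{k/2}\big)+kN|Z|^{k-1}|\varphi_Z|,\]
with $C$ independent of $k$. The last term is bounded by $C_k(1+|m|)^k$, and it tends to $0$ pointwise as $\gamma\to\infty$.

As $t\to0$, $(N,NZ)$ converges almost everywhere to its initial value, and $NZ^k\leq C_k\sqrt N(1+|m|)^k$. So $NZ^k$ converges almost everywhere to $N^0(Z^0)^k$, understood as $0$ where $N^0=0$, and Duhamel's formula applies from $t=0$. The assumption on $Z^0$ gives $|Z^0(z)|\leq C(1+|z-x_*|)$ on $\{N^0>0\}$, and hence $P_{t_*}[N^0(Z^0)^k](x_*)\leq(Ck)^{k/2}$. We conclude that
\[\limsup_{\gamma\to\infty}\,(Nw^k)(t_*,x_*)\leq(Ck)^{k/2},\]
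with $C$ independent of $k$ and of $(t_*,x_*)$. Where $\bar N>0$, the function $\bar Z=m+\bar X/\bar N$ thus satisfies $(\bar Z-m)^2\leq Ck\bar N^{-2/k}$. Choosing an even $k$ between $2+|\ln\bar N|$ and $4+|\ln\bar N|$, we obtain the second inequality of \eqref{eq:class} on $\{\bar N>0\}$.

This inequality implies $-\Psi_1(\bar N,\bar X)\leq C\bar N\ln(eN_*/\bar N)$, and the right-hand side is a concave function of $\bar N$. By Jensen's inequality, $\psi(s)=P_s[\bar N(t-s)](x)$ satisfies $\psi'\leq C\psi\ln(eN_*/\psi)$. If $\psi(0)=\bar N(t,x)$ were zero, Osgood's lemma would give $P_tN^0(x)=\psi(t)=0$, which is false. Hence $\bar N>0$, and the proof is complete.\qed

\end{document}
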